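\documentclass[journal,12pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Definition}{Definition}
\newtheorem{Remark}{Remark}
\newtheorem{example}{Example}

\begin{document}

\title{Two-User Coded Caching with Heterogeneous Caches and Links: A Short Proof of the Optimal Latency}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Cao, Zhang, Chen, Liu, Kang and G\"und\"uz determined the minimum worst-case delivery latency of a caching system with $N$ files, two users with arbitrary cache sizes, a shared link and two private links. A short, self-contained proof of their theorem is given for all $N\ge2$. The converse comes from one application of the chain rule, conditioned on the file about which one cache knows least, and needs no symmetrization. The achievability comes from one code with closed-form subfile lengths. The converse bounds guarantee that these lengths are nonnegative, so no corner points are enumerated and no optimization over the link loads is needed.
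\end{abstract}

\section{Introduction}

Coded caching was introduced by Maddah-Ali and Niesen \cite{mn}. Users fill their caches before their requests are known, and the cache contents are chosen so that one later transmission can help several users. For two users with equal caches and one shared link, the optimal tradeoff between memory and delivery rate was found in \cite{mn} for two files, and by Tian \cite{tian} for any number of files. For more users, it is known to within a factor of about two \cite{yma}.

With unequal caches, the two-user, two-file problem was solved by Yang and G\"und\"uz \cite{yg}. Cao \emph{et al.} \cite{cao} allowed any number of files, added a private link to each user, and found the optimal latency. Later work carried their coded placement over to more users \cite{izy}, and solved the two-user, two-file problem with unequal file sizes, without \cite{cpw} and with \cite{er} demand privacy. These works concern a single shared link. To our knowledge, the only existing proof of the general latency formula is that of \cite{cao}. It takes eight lemmas, and it relies on \cite{yg} for the two-file code.

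This paper gives a simpler proof of that formula, \cite[Theorem 2]{cao}, using only basic properties of entropy. The formula and the two elementary schemes from which our code is assembled are known. The contributions are the following.
\begin{enumerate}
\item Both nontrivial families of converse bounds are derived from one inequality, valid for arbitrary codes. The two families correspond to two ways of decoding a single file.
\item An optimal code is written down directly for all cache sizes and link capacities. The same expressions give its subfile lengths for $N=2$ and for $N\ge3$.
\end{enumerate}
Section \ref{sec:compare} compares the two proofs and identifies the ideas taken from earlier work.

\subsection{Notations}
We write $[n]=\{1,\dots,n\}$ and $x^+=\max\{x,0\}$. For $k\in\{1,2\}$, the index of the other user is $\bar k=3-k$. Bitwise addition modulo two is denoted by $\oplus$.

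\section{System Model}

A server holds $N\ge2$ independent files $W_1,\dots,W_N$, each uniform on $\{0,1\}^F$. All entropies and lengths are measured in units of $F$ bits, so $H(W_i)=1$. A \emph{code} specifies the following.
\begin{enumerate}
\item \emph{Placement.} User $k$ stores a function $Z_k$ of the files, of length at most $M_k$, where $0\le M_k\le N$.
\item \emph{Delivery.} For each demand $D=(d_1,d_2)\in[N]^2$, the server computes messages $X^D=(X_c^D,X_{p1}^D,X_{p2}^D)$ from the files. User $k$ receives the shared message and its own private message, $Y_k^D=(X_c^D,X_{pk}^D)$.
\item \emph{Decoding.} For each $D$, User $k$ recovers $W_{d_k}$ from $(Z_k,Y_k^D)$ without error.
\end{enumerate}
The three links have capacities $R_c,R_{p1},R_{p2}\ge0$. Each user can be reached, that is, $R_c+R_{pk}>0$ for $k=1,2$. A code has \emph{latency at most $T$} if, for every demand, the lengths of its three messages are at most
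\begin{equation}\label{loads}
r_c=TR_c,\qquad r_{p1}=TR_{p1},\qquad r_{p2}=TR_{p2},
\end{equation}
respectively.

\begin{Definition}
The optimal latency $T^*$ is the infimum of all $T$ such that codes of latency at most $T$ exist for all sufficiently large $F$.
\end{Definition}

As in \cite{cao}, this problem is called $\mathcal Q(M_1,M_2,R_c,R_{p1},R_{p2})$. The case $(R_c,R_{p1},R_{p2})=(1,0,0)$ is called $\mathcal Q^c(M_1,M_2)$, and its optimal latency is written $r_c^*$. The definition in \cite{cao} also requires codes to be file-index-symmetric. Our proof covers both conventions; see Remark \ref{rem:sym}.

\section{Shared Link Problem $\mathcal Q^c(M_1,M_2)$}\label{sec:shared}

Without private links, the result reads as follows.

\begin{Theorem}[{\cite[Theorem 1]{cao}}]\label{thm:shared}
For $N\ge3$,
\[
r_c^*=\max_{k=1,2}\max\left\{1-\frac{M_k}{N},\ 2-\frac{3M_k}{N}-\frac{M_{\bar k}-M_k}{N-1}\right\}.
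\]
\end{Theorem}

This is a special case of Theorem \ref{thm:main} below (see Remark \ref{rem:shared}), and it is not used in the proof. From the shared link problem we need only two elementary schemes. Each acts on one subfile of every file and works for every demand, including $d_1=d_2$.

\begin{itemize}
\item \textbf{Coded delivery} \cite{mn}. Each subfile $A_i$ has two halves $A_i^1,A_i^2$ of length $a$. User $k$ caches $A_1^k,\dots,A_N^k$. The server sends $A_{d_1}^2\oplus A_{d_2}^1$, from which each user obtains its missing half. This takes memory $Na$ at each user and shared load $a$.

\item \textbf{Coded placement at User $k$} \cite{cao}. Each subfile $B_i$ has length $Nb$. User $k$ caches $B_i\oplus B_{i+1}$ for $i\in[N-1]$, and hence knows the sum of any two subfiles. The server sends $B_{d_{\bar k}}$. This serves User $\bar k$, and User $k$ adds $B_{d_1}\oplus B_{d_2}$ to it to obtain $B_{d_k}$. This takes memory $N(N-1)b$ at User $k$, none at User $\bar k$, and shared load $Nb$.
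\end{itemize}

\section{General Problem $\mathcal Q(M_1,M_2,R_c,R_{p1},R_{p2})$}

\begin{Theorem}[{\cite[Theorem 2]{cao}}]\label{thm:main}
For $N=2$,
\begin{equation}\label{Ttwo}
T^*=\max_{k=1,2}\max\left\{\frac{1-\frac{M_k}{2}}{R_c+R_{pk}},\ \frac{2-M_1-M_2}{R_c+R_{p1}+R_{p2}},\ \frac{3-M_1-M_2}{2(R_c+R_{p\bar k})+R_{pk}}\right\}.
\end{equation}
For $N\ge3$,
\begin{align}
T^*=\max_{k=1,2}\max\Bigg\{&\frac{1-\frac{M_k}{N}}{R_c+R_{pk}},\ \frac{2-\frac{3M_k}{N}-\frac{M_{\bar k}-M_k}{N-1}}{R_c+R_{p1}+R_{p2}},\nonumber\\
&\frac{N(2N-1)-2(N-1)M_k-NM_{\bar k}}{N^2(R_c+R_{p\bar k})+N(N-1)R_{pk}}\Bigg\}.\label{Tgen}
\end{align}
\end{Theorem}

Fix $T\ge0$, define $r_c,r_{p1},r_{p2}$ by \eqref{loads}, and put
\[
r=r_c+r_{p1}+r_{p2},\qquad m_k=M_k/N .
\]
Clearing the denominators of the three terms in order shows that $T$ is at least the right-hand side of \eqref{Ttwo} or \eqref{Tgen} if and only if, for $k=1,2$,
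\begin{subequations}\label{region}
\begin{align}
r_c+r_{pk}+m_k&\ge1,\label{ra}\\
(N-1)r+M_1+M_2+(N-3)^+m_k&\ge2N-2,\label{rb}\\
(N-1)r+r_c+r_{p\bar k}+M_1+M_2+(N-2)m_k&\ge2N-1.\label{rc}
\end{align}
\end{subequations}
It therefore suffices to show that every code of latency at most $T$ satisfies \eqref{region}, and that \eqref{region} yields codes of latency at most $T+O(1/F)$.

\subsection{Converse proof of Theorem \ref{thm:main}}

\begin{Lemma}\label{lem:conv}
For any code of latency at most $T$, there is an $\alpha\in[0,m_1]$ such that $r_c+r_{p1}+\alpha\ge1$ and
\begin{align}
N-1\le{}&(M_1-\alpha)+(M_2+r_c+r_{p2}-1)\nonumber\\
&+(N-2)(r-1+\alpha)+\min\{r_{p1},\,r-1+\alpha\}.\label{master}
\end{align}
\end{Lemma}

The proof is in Appendix \ref{app:conv}. There, $\alpha$ is the information that $Z_1$ holds about a suitably chosen file, and \eqref{master} adds up the cost of describing the other $N-1$ files once that file is known.

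The two entries of the minimum in \eqref{master} give, respectively,
\begin{align*}
(N-1)r+M_1+M_2+(N-3)\alpha&\ge2N-2,\\
(N-1)r+r_c+r_{p2}+M_1+M_2+(N-2)\alpha&\ge2N-1 .
\end{align*}
Since $0\le\alpha\le m_1$, the lemma implies all of \eqref{region} for $k=1$. Exchanging the users gives $k=2$, which proves the converse.

\subsection{Achievability proof of Theorem \ref{thm:main}}

Assume \eqref{region}, and define
\begin{equation}\label{gs}
g=2-m_1-m_2-r,\qquad s_k=r_c+r_{pk}+m_k-1 .
\end{equation}
Serving the users separately would take a total load of $2-m_1-m_2$, so $g$ is the load that coding has to save. The number $s_k\ge0$ is the slack in \eqref{ra}. From \eqref{gs},
\begin{equation}\label{ids}
g+s_1+s_2=r_c,\qquad m_k+r_{pk}+s_{\bar k}=1-g .
\end{equation}

If $g\le0$, no coding is needed. User $k$ caches a fraction $m_k$ of every file, receives up to $r_{pk}$ more of its request privately, and receives the remaining $(1-m_k-r_{pk})^+=(g+s_{\bar k})^+$ on the shared link. The shared load is one of $0$, $g+s_1$, $g+s_2$ and $2g+s_1+s_2$. None of these exceeds $r_c$, by \eqref{ids}.

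If $g>0$, divide the saving among the schemes of Section \ref{sec:shared} by setting
\begin{equation}\label{choice}
b_1=(g-m_2)^+,\qquad b_2=(g-m_1)^+,\qquad a=g-b_1-b_2 .
\end{equation}

\begin{Lemma}\label{lem:fit}
If \eqref{region} holds and $g>0$, then for $k=1,2$,
\[
a\ge0,\qquad a+(N-1)b_k\le m_k,\qquad (N-1)b_k\le s_k .
\]
\end{Lemma}

The proof, a substitution of \eqref{gs} into \eqref{region}, is in Appendix \ref{app:fit}. By the lemma, the three numbers
\begin{equation}\label{pieces}
m_k-a-(N-1)b_k,\qquad r_{pk},\qquad s_{\bar k}-(N-1)b_{\bar k}
\end{equation}
are nonnegative. By \eqref{ids} and $g=a+b_1+b_2$, their sum for either $k$ is
\[
\ell=1-2a-Nb_1-Nb_2 .
\]
In particular $\ell\ge0$, so every file can be split into four subfiles of lengths $2a$, $Nb_1$, $Nb_2$ and $\ell$. They are handled as follows.
\begin{enumerate}
\item The first subfile uses coded delivery.
\item The second uses coded placement at User 1.
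\item The third uses coded placement at User 2.
\item The fourth is supplied to each user separately, without coding. For User $k$, cut it into three pieces of the lengths \eqref{pieces}. User $k$ caches the first piece of every file. Of its requested file, it receives the second piece on its private link and the third on the shared link.
\end{enumerate}
Each user thus recovers all four subfiles of its request. The cache of User $k$ has length
\[
Na+N(N-1)b_k+N\bigl(m_k-a-(N-1)b_k\bigr)=M_k,
\]
its private load is $r_{pk}$, and the shared load is
\[
a+Nb_1+Nb_2+\sum_{k=1}^2\bigl(s_k-(N-1)b_k\bigr)=g+s_1+s_2=r_c .
\]

To obtain whole numbers of bits, round $a$, $b_1$, $b_2$ and the lengths of all uncoded pieces down to multiples of $1/F$. No cache or link is then overloaded, and each user misses at most $2N+5$ bits of its request. Sending these bits over a link of positive capacity that reaches the user adds $O(1/F)$ to the latency. This completes the proof of Theorem \ref{thm:main}.

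\begin{example}
Let $N=3$, $(M_1,M_2)=(0.3,1.2)$ and $(R_c,R_{p1},R_{p2})=(0.7,0.5,0.1)$. Then $T^*=1$, attained by the last term of \eqref{Tgen} with $k=1$. Here $g=0.2$, $(s_1,s_2)=(0.3,0.2)$ and $(a,b_1,b_2)=(0.1,0,0.1)$. The four subfiles have lengths $0.2$, $0$, $0.3$ and $0.5$. The last is cut as $(0,0.5,0)$ for User 1 and as $(0.1,0.1,0.3)$ for User 2.
\end{example}

\begin{Remark}\label{rem:sym}
A code is file-index-symmetric if joint entropies of files, caches and messages do not change when one permutation of $[N]$ is applied to all file and demand indices. Our converse holds for all codes, and our code has this symmetry. Indeed, the files are i.i.d., each message is a fixed function of $(W_{d_1},W_{d_2})$, and permuting the files changes each cache only by an invertible map, because the sums $B_i\oplus B_{i+1}$ determine all pairwise sums.
\end{Remark}

\begin{Remark}\label{rem:shared}
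To obtain Theorem \ref{thm:shared}, put $(R_c,R_{p1},R_{p2})=(1,0,0)$ in \eqref{Tgen}. The last term is then redundant, since \eqref{rc} is the sum of \eqref{ra} and \eqref{rb} when $N\ge3$ and $r_{p1}=r_{p2}=0$.
\end{Remark}

\subsection{Comparison and analysis}\label{sec:compare}

The converse in \cite{cao} first passes to symmetric codes and proves an entropy inequality for them \cite[Lemmas 1 and 4]{cao}. It then derives \eqref{rb} and \eqref{rc} by two separate arguments \cite[Lemmas 2, 3, 5 and 6]{cao}, each of which eliminates a conditional cache entropy between two inequalities. The remaining terms come from cut-set bounds.

We keep one idea from that proof, which goes back to Tian \cite{tian}: fix one user's request, condition on that file, and let the other request run through the library. Our bound $\alpha\le m_1$ is the unsymmetrized counterpart of \cite[Lemma 4]{cao}. The simplification is to treat $(Z_2,Y_2^{(2,1)})$ as a single block that determines $W_1$. Then $H(Z_2|W_1)$ never appears, nothing has to be eliminated, and only one file has to be selected, so the pigeonhole principle replaces symmetry.

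The achievability proof in \cite{cao} starts from twelve operating points. For fixed private loads, it combines them into nine points and shares memory over five regions \cite[Lemma 7]{cao}. It then locates the best private loads by intermediate-value arguments in four sub-cases \cite[Lemma 8]{cao}. The case $N=2$ is treated separately with the code of \cite{yg}.

We use the same elementary schemes and, like \cite{cao}, send only uncoded data on the private links. Fixing $T$ at the outset removes the search over loads, and \eqref{choice} replaces the points and regions. Explicit subfile lengths for a shared link alone were given, region by region, in \cite{izy}. For two users with $m_1\le m_2$ and $N\ge3$, the small-memory scheme there has $a=m_1$ and $b_2=(m_2-m_1)/(N-1)$. This is what \eqref{choice} gives when \eqref{rb} is tight.

\section{Conclusions}

The optimal latency of two-user caching with unequal caches and private links follows from one entropy inequality and one explicit code. The code also explains the three families of bounds. Inequality \eqref{rb} makes the coded subfiles fit in the caches, while \eqref{ra} and \eqref{rc} make the lengths of the uncoded pieces on the shared link nonnegative. The lossy problem of \cite[Theorem 3]{cao} is a different model and has not been treated here.

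\appendices

\section{Proof of Lemma \ref{lem:conv}}\label{app:conv}

Since the files are independent,
\[
\sum_{i=1}^N I(Z_1;W_i)\le I(Z_1;W_1,\dots,W_N)\le M_1 .
\]
Rename the files so that the smallest summand is $\alpha=I(Z_1;W_1)$. Then $0\le\alpha\le m_1$. Whenever $(Z_1,V)$ determines $W_1$, we have
\begin{equation}\label{cost}
0\le H(V|Z_1,W_1)=H(V|Z_1)-H(W_1|Z_1)\le H(V)-1+\alpha .
\end{equation}
Taking $V=Y_1^{(1,2)}$ gives $r_c+r_{p1}+\alpha\ge1$.

Now let $U$ be either $X^{(1,2)}$ or $X_{p1}^{(2,1)}$. In both cases, the collection
\[
Z_1,\quad \bigl(Z_2,Y_2^{(2,1)}\bigr),\quad X^{(1,3)},\dots,X^{(1,N)},\quad U
\]
determines $W_2,\dots,W_N$. Indeed, User 2 decodes $W_i$ from $(Z_2,X^{(1,i)})$. This covers every $i\ge3$, and also $i=2$ if $U=X^{(1,2)}$. If $U=X_{p1}^{(2,1)}$, then User 1 decodes $W_2$ from $Z_1$, $U$ and the shared message in $Y_2^{(2,1)}$. By the chain rule, and because conditioning does not increase entropy,
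\begin{align*}
N-1&=H(W_2,\dots,W_N|W_1)\\
&\le H(Z_1|W_1)+H\bigl(Z_2,Y_2^{(2,1)}\big|W_1\bigr)+\sum_{i=3}^N H\bigl(X^{(1,i)}\big|Z_1,W_1\bigr)+H(U|Z_1,W_1),
\end{align*}
where the sum is empty if $N=2$.

The first term is at most $M_1-\alpha$. The second is at most $M_2+r_c+r_{p2}-1$, because $(Z_2,Y_2^{(2,1)})$ determines $W_1$. By \eqref{cost}, each term of the sum is at most $r-1+\alpha$, and so is the last term if $U=X^{(1,2)}$. If $U=X_{p1}^{(2,1)}$, the last term is at most $r_{p1}$. This proves \eqref{master}.

\section{Proof of Lemma \ref{lem:fit}}\label{app:fit}

Substitute $M_k=Nm_k$, $r=2-m_1-m_2-g$ and $r_c+r_{p\bar k}=1-m_{\bar k}+s_{\bar k}$. Then \eqref{rb} and \eqref{rc} become
\begin{align}
(N-1)g&\le m_1+m_2+(N-3)^+m_k,\label{gb}\\
(N-1)(g-m_k)&\le s_{\bar k}.\label{gc}
\end{align}
The third claim of the lemma is \eqref{gc} together with $s_{\bar k}\ge0$. For the first two claims, assume by symmetry that $m_1\le m_2$.
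\begin{itemize}
\item If $g\le m_1$, then $b_1=b_2=0$ and $0<a=g\le m_1\le m_2$.
\item If $m_1<g\le m_2$, then $a=m_1$, $b_1=0$ and $a+(N-1)b_2=(N-1)g-(N-2)m_1$. The last quantity is at most $m_2$, by $g\le m_2$ if $N=2$ and by \eqref{gb} with $k=1$ if $N\ge3$.
\item If $g>m_2$, then $N=2$, since for $N\ge3$ the right-hand side of \eqref{gb} is at most $(N-1)m_2$. Hence $a=m_1+m_2-g\ge0$ by \eqref{gb}, and $a+b_k=m_k$ for $k=1,2$.
\end{itemize}
This proves the lemma.

\end{document}
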